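# Duality of positive and negative hierarchies for arbitrary integrable recursion operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou, Hu and Liu conjectured that every integrable system has a duality relation, an equation in two variables $x,\tau$ on which a negative hierarchy becomes local like the positive one. We prove this localization statement for every (1+1)-dimensional recursion operator $\Phi=AB^{-1}$ given by a nondegenerate integrable pair. This covers nondegenerate pairs of compatible local Hamiltonian operators, of any order and in any number of fields. No Lax pair or relativistic invariance is assumed. The duality relation is constructed from $A$ and $B$, and the positive and negative flows are commuting local symmetries of it. Under a regularity condition, $\Phi^{-1}$ becomes weakly nonlocal in $\tau$. For all abelian and non-abelian affine Toda fields we also prove the stronger property that $\Phi^{-1}$ is the image of $\Phi$ under $x\leftrightarrow\tau$.

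## I. Introduction

A duality is useful when it turns a nonlocal object into a local one. Soliton theory offers a simple instance. The positive powers of a recursion operator [1] usually generate local flows, whereas the negative powers [2] generate ever deeper iterated integrals. For the potential modified Korteweg–de Vries (MKdV) equation, these integrals become $\tau$-derivatives once the sine-Gordon (sG) equation $v_{x\tau}=\sin v$ is imposed.

Lou, Hu and Liu [3] called such an equation a duality relation. Their (1+1)-dimensional examples, the sG and Tzitzeica equations, have two properties.

- **Localization.** On the duality relation, a negative hierarchy and the positive hierarchy both consist of local symmetries.
- **Exchange.** The map $x\leftrightarrow\tau$ interchanges the two hierarchies and turns the recursion operator into its inverse.

They conjectured that every integrable system has a relation which makes a positive and a negative hierarchy, or local and nonlocal symmetries, dual to each other. The conjecture is stated informally in [3], so we treat the two properties separately.

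The known results concern particular equations or a Lax pair given in advance. Meshkov and Sokolov [4] classified scalar hyperbolic equations with third-order symmetries. Closest to our work, Adler and Shabat [5] studied third-order hyperbolic equations associated with the KdV, Kaup and Krichever–Novikov equations and found their first symmetries in the second direction. Further negative flows were constructed in [6,7]. Anco et al. [8] showed that generalized negative flows of a hereditary operator inherit a hierarchy of symmetries from it. Recursion operators in both directions were found for equations of sG type in [9], and Marvan [10] proved the sG identity of [3] with the integration constants taken into account. When a loop-algebra Lax pair is available, flows of both signs can be obtained by dressing [11,12].

Our main result, Proposition 4, establishes localization from the recursion operator alone. The hypothesis is that $\Phi=AB^{-1}$, where $(A,B)$ is an integrable pair in the sense of Carpentier [13], also called a preHamiltonian pair [14]. Compatible local Hamiltonian operators form such a pair [13,15].

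In the scalar case the hypothesis is also necessary. Suppose that $Bf_{n+1}=Af_n$, that the $f_n$ span an infinite-dimensional space, and that $\Phi$ is a recursion operator for $Bf_0$. Then the flows $Bf_n$ commute if and only if the pair is integrable [13, Theorem 0.1].

Section II attaches a finite-dimensional Lie algebra to an integrable pair. Section III constructs the duality relations and proves the main result. Section IV expresses $\Phi^{-1}$ in the dual variable and gives examples. Section V proves the exchange property for affine Toda fields, and Section VI states what remains open.

## II. From an integrable pair to a Lie algebra

All considerations are local and complex analytic. Let $u=(u^1,\dots,u^m)$. Let $\mathcal O_0$ consist of the germs, at a generic point $o$ of jet space, of functions of $x$ and finitely many $x$-derivatives of $u$. We write $D_x$ for the total derivative and $F'[\sigma]$ for the Fréchet derivative of $F$ along $\sigma$.

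Let $A,B$ be $m\times m$ matrix differential operators over $\mathcal O_0$. We assume that both are nondegenerate, that is, invertible as pseudodifferential operators. Put $P=A-\lambda B$. The pair is *integrable* if

$$P'[P\xi]\eta-P'[P\eta]\xi=P\,\omega(\xi,\eta)\tag{1}$$

for a skew-symmetric bidifferential operator $\omega$ of degree at most one in $\lambda$.

As in [3], positive hierarchies start in the kernel of $\Phi^{-1}$ and negative hierarchies start in the kernel of $\Phi$:

$$u_{t_n}=Af_n,\qquad Bf_0=0,\quad Bf_{n+1}=Af_n,\quad f_n\in\mathcal O_0^m,\tag{2}$$

$$u_{\tau_n}=B\psi_n,\qquad A\psi_0=0,\quad A\psi_{n+1}=B\psi_n.\tag{3}$$

The $\psi_n$ are in general nonlocal. The two chains can be written as $P\sum f_n\lambda^{-n}=0$ and $P\sum\psi_n\lambda^n=0$.

We need two consequences of (1). The first is

$$\sum_{\rm cyclic}\Big(\omega'[P\xi](\eta,\zeta)+\omega(\xi,\omega(\eta,\zeta))\Big)=0.\tag{4}$$

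Indeed, the Jacobi identity for the evolutionary fields $P\xi,P\eta,P\zeta$ says that $P$ annihilates this sum. The sum is a differential operator in $\xi$, and a nondegenerate operator is not a zero divisor.

Second, let $f$ be a Laurent series in $\lambda$ or in $\lambda^{-1}$, with coefficients in $\mathcal O_0^m$ and $Pf=0$. Then

$$f'[P\xi]+\omega(\xi,f)=0\quad\text{for all }\xi.\tag{5}$$

To see this, note that $Pf'[P\xi]=-P'[P\xi]f$, so by (1) the left side is annihilated by $P$. If it were nonzero, its extreme coefficient in $\lambda$ would be a nonzero differential operator annihilated by $A$ or by $B$.

To study $\ker P$ without introducing nonlocal variables, we use Taylor series in an auxiliary variable $y$. Let $\mathcal O$ be $\mathcal O_0$ or the larger ring of local functions defined in Section III. For $c\in\mathcal O$ put $\hat c=e^{yD_x}c$. The operators $P$ and $\omega$ act on $\mathcal O[[y]]^m((\lambda))$, with $D_x$ replaced by $\partial_y$ and each coefficient $c$ replaced by $\hat c$. These actions are linear over $\mathcal O$. A series has the form $\hat c$ exactly when $D_x-\partial_y$ annihilates it.

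Row and column operations give $A=E_1\,\mathrm{diag}(A_1,\dots,A_m)E_2$, where the $E_i$ are invertible differential operators and the $A_i$ are monic scalar operators. The point $o$ is generic if all coefficients of $A_i$ and $E_i^{\pm1}$ are analytic there. Let $N=\sum\operatorname{ord}A_i$. We assume $N\ge1$, since otherwise (3) has only the zero solution.

On $\mathcal O[[y]]^m$, the operator $A$ then has a right inverse $s_A$ and a free kernel of rank $N$. Since $P=A(1-\lambda s_AB)$, the operator $P$ has the right inverse $s=(1-\lambda s_AB)^{-1}s_A$. Moreover,

$$\mathcal V=\{\psi\in\mathcal O[[y,\lambda]]^m:\ P\psi=0\}$$

is free of rank $N$ over $\mathcal O[[\lambda]]$. By (1) and (4), $\mathcal V$ is a Lie algebra with bracket $\omega$.

For a vector field $X$ on $\mathcal O$, put $\tilde X=X-X(x)\partial_y$. Call a pair $(X,\chi)$ *admissible* if $\chi\in\mathcal O[[y]]^m((\lambda))$ and $\tilde X\hat u=P\chi$. For such a pair define

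$$\nabla_{X,\chi}=\tilde X+\omega(\chi,\cdot).\tag{6}$$

**Proposition 1.** *The operators (6) preserve $\mathcal V[\lambda^{-1}]$ and are derivations of its bracket. If $(X,\chi)$ and $(Y,\eta)$ are admissible, then on $\mathcal V[\lambda^{-1}]$*

$$[\nabla_{X,\chi},\nabla_{Y,\eta}]=\nabla_{[X,Y],\zeta},\qquad \zeta=\tilde X\eta-\tilde Y\chi+\omega(\chi,\eta),\tag{7}$$

*and the pair $([X,Y],\zeta)$ is admissible.*

**Proof.** The derivation $\tilde X$ commutes with $\partial_y$ and annihilates $x+y$. It therefore acts on the coefficients of $P$ and $\omega$ as the Fréchet derivative along $P\chi$. For $P\psi=0$, equation (1) gives

$$P\nabla_{X,\chi}\psi=-P'[P\chi]\psi+P\omega(\chi,\psi)=0.$$

Equation (1) also gives $[\tilde X,\tilde Y]\hat u=P\zeta$.

The commutator in (7), applied to $\psi$, is the sum of $[\tilde X,\tilde Y]\psi+\omega(\tilde X\eta-\tilde Y\chi,\psi)$ and

$$\omega'[P\chi](\eta,\psi)-\omega'[P\eta](\chi,\psi)+\omega(\chi,\omega(\eta,\psi))-\omega(\eta,\omega(\chi,\psi)).$$

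By (4), the last expression equals $\omega(\omega(\chi,\eta),\psi)$. This proves (7). The derivation property is the case $Y=0$, $P\eta=0$. ∎

**Proposition 2.** *There are a Lie algebra $\mathfrak g$, free of rank $N$ over $\mathbb C[[\lambda]]$, and a Lie algebra isomorphism $\mathcal V\cong\mathfrak g\otimes_{\mathbb C[[\lambda]]}\mathcal O[[\lambda]]$, defined over $\mathcal O_0$, under which*

$$\nabla_{X,\chi}=X+\operatorname{ad}C,\qquad C=\Gamma(X)+\chi-s\tilde X\hat u.\tag{8}$$

*Here $\Gamma$ is a $\mathcal V$-valued one-form.*

**Proof.** It suffices to work over $\mathcal O_0$ and pull back to $\mathcal O$. The choice $\chi=s\tilde X\hat u$ is linear in $X$, so it defines a connection on $\mathcal V$. By Proposition 1, this connection preserves the bracket. Its curvature is $\operatorname{ad}\Omega$, where

$$\Omega(X,Y)=\zeta-s[\tilde X,\tilde Y]\hat u\in\mathcal V.$$

Modulo any $\lambda^n$, the connection, the bracket and $\Omega$ involve only finitely many jet coordinates. Centre these coordinates at $o$, and identify each fibre with the fibre $\mathfrak g$ at $o$ by parallel transport along rays. These identifications are compatible for different $n$, and they preserve the bracket.

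In this frame the connection form vanishes on the radial vector field. Cartan's formula then shows that it equals $\operatorname{ad}\Gamma$, where at the point $p$

$$\Gamma_p(X)=\int_0^1t\,\Omega_{tp}(p,X)\,dt.$$

Any other admissible $\chi$ differs from $s\tilde X\hat u$ by an element of $\mathcal V[\lambda^{-1}]$. This gives (8). ∎

This argument adapts the local trivialization of transitive Lie algebroids [16]. The algebroid interpretation of (1) is that of Kiselev and van de Leur [17].

## III. Duality of the positive and negative hierarchies of an integrable pair

Fix any $\phi\in\mathfrak g$. The Lie algebra $\mathfrak G=\mathfrak g[\lambda^{-1}]$ is finite-dimensional over the field $\mathbb C((\lambda))$. It has the Fitting decomposition

$$\mathfrak G=\mathfrak h\oplus\mathfrak m,\qquad \mathfrak h=\ker(\operatorname{ad}\phi)^N,\qquad\mathfrak m=\operatorname{im}(\operatorname{ad}\phi)^N,$$

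with $[\mathfrak h,\mathfrak h]\subset\mathfrak h$ and $[\mathfrak h,\mathfrak m]\subset\mathfrak m$. Let $\mathfrak z$ be the centre of $\mathfrak h$.

Let $I$ be the operator equal to zero on $\mathfrak h$ and to $(\operatorname{ad}\phi)^{-1}$ on $\mathfrak m$. Let $d\ge0$ be the least integer with $\lambda^dI\mathfrak g\subset\mathfrak g$. The projections $\pi_{\mathfrak m}=(\operatorname{ad}\phi)I$ and $\pi_{\mathfrak h}=1-\pi_{\mathfrak m}$ then have poles of order at most $d$. Fix an integer $k>2d$.

Consider the negative flow

$$u_\tau=Bw_{k-1},\qquad Aw_0=0,\qquad Aw_j=Bw_{j-1}\quad(1\le j<k).\tag{9}$$

With $w=\sum_{j<k}w_j\lambda^j$ and $W=-\lambda^{-k}w$, the whole system reads $u_\tau=PW$.

The $x$-equations in (9) say that $\hat w$ is a section of $\mathcal V/\lambda^k\mathcal V$ annihilated by $\nabla_x=\nabla_{D_x,0}$. In the frame of Proposition 2, this section is a function $\mathbf w$ with values in the finite-dimensional complex Lie algebra $\mathfrak g/\lambda^k\mathfrak g$. It satisfies $\mathbf w_x=-[\Gamma(D_x),\mathbf w]$, so its adjoint orbit does not depend on $x$.

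We fix this orbit to be that of $\phi$. Near $\phi$ this means

$$\mathbf w=e^{\operatorname{ad}a(q)}\phi\pmod{\lambda^k},\qquad a(q)=\sum q^ie_i,\tag{10}$$

where the $e_i\in\mathfrak g$ represent a basis of a complement to the centralizer of $\phi$ in $\mathfrak g/\lambda^k\mathfrak g$.

**The duality relation $\mathcal E(\phi,k)$ is the system (9), (10).** In the finitely many fields $u,q$ it takes the form

$$u_\tau=F_1(x,u,u_x,\dots;q),\qquad q_x=F_2(x,u,u_x,\dots;q).\tag{11}$$

Its *local functions* are germs of functions of finitely many of the independent coordinates $x$, $\partial_x^ju$, $\partial_\tau^jq$. They form the ring $\mathcal O$, on which (11) defines commuting total derivatives $D_x,D_\tau$.

The pair $(D_\tau,\hat W)$ is admissible. By (7), its operator $\nabla_\tau$ commutes with $\nabla_x$. Thus $\mathcal E(\phi,k)$ has the linear problem

$$P\psi=0,\qquad Q\psi=0,\qquad\text{where } Q=D_\tau+\omega(W,\cdot).\tag{12}$$

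The next proposition extends the Drinfeld–Sokolov dressing argument [11] to this setting. The algebra $\mathfrak g$ is arbitrary, and it may degenerate at $\lambda=0$.

**Proposition 3.** *There is an automorphism $G$ of $\mathcal V$, with local coefficients, such that*

$$L:=G^{-1}\nabla_\tau G=D_\tau+\operatorname{ad}(-\lambda^{-k}\phi+h),$$

*where $h$ is $\mathfrak h$-valued. The operator $L$ is invertible on $\mathfrak m$-valued series, and its inverse preserves locality.*

*If $[X,D_\tau]=0$ and $\nabla_{X,\chi}$ commutes with $\nabla_\tau$, then $G^{-1}\nabla_{X,\chi}G=X+\operatorname{ad}C$ with $C$ taking values in $\mathfrak h$.*

**Proof.** Conjugation by $e^{\operatorname{ad}S}$ preserves the class of operators $X+\operatorname{ad}C$. By (8) and (10), conjugation by $e^{\operatorname{ad}a(q)}$ brings $\nabla_\tau$ to the form

$$D_\tau+\operatorname{ad}(-\lambda^{-k}\phi+h+r),\qquad h=O(\lambda^{-d})\text{ in }\mathfrak h,\quad r=O(\lambda^n),\tag{13}$$

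with $h=0$ and $n=0$.

Given (13) with $n\ge0$, put $S=\lambda^kIr=O(\lambda^{n+k-d})$ and apply $e^{-\operatorname{ad}S}(\cdot)e^{\operatorname{ad}S}$. The term $\lambda^{-k}[S,\phi]=-\pi_{\mathfrak m}r$ cancels the $\mathfrak m$-part of $r$. The part $\pi_{\mathfrak h}r$ is absorbed into $h$. Every other new term is $S_\tau$ or contains a bracket of $S$ with an element of order $O(\lambda^{-d})$. Hence (13) holds again with $n$ replaced by $n+k-2d>n$. The product of these transformations converges $\lambda$-adically and defines $G$.

On $\mathfrak m$-valued series,

$$L=-\lambda^{-k}(\operatorname{ad}\phi)\big(1-\lambda^kI(D_\tau+\operatorname{ad}h)\big).$$

The operator $\lambda^kI(D_\tau+\operatorname{ad}h)$ raises the order in $\lambda$ by at least $k-2d$. A geometric series therefore inverts $L$ without any integration.

Finally, $[L,X+\operatorname{ad}C]=0$ says that $LC-Xh$ is central, and hence $\mathfrak h$-valued. Thus $L\pi_{\mathfrak m}C=0$, and so $\pi_{\mathfrak m}C=0$. ∎

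**Proposition 4 (duality theorem).** *Let $(A,B)$ be a nondegenerate integrable pair, let $\phi\in\mathfrak g$, and let $k>2d$. The following hold on $\mathcal E(\phi,k)$.*

*(a) Every nonzero $z\in\mathfrak z\cap\mathfrak g$ determines a nonzero solution $\psi^z=\sum_{n\ge0}\psi^z_n\lambda^n$ of (3) in which every $\psi_n^z$ is local.*

*(b) All the negative flows $u_{\tau_n}=B\psi^z_n$ and all the positive flows (2) extend to pairwise commuting local symmetries of $\mathcal E(\phi,k)$.*

*(c) If $z$ is not central in $\mathfrak G$, then $\psi^z$ is not local in $x$ alone. The corresponding symmetries have unbounded order in $\tau$ and span an infinite-dimensional space.*

*(d) If $\mathfrak h$ is abelian, every solution of (12) in power series of $\lambda$, along any solution of $\mathcal E(\phi,k)$, is one of the $\psi^z$.*

*One can always choose $\phi$ so that $\mathfrak z\ne0$. If $\operatorname{ad}\phi$ is semisimple, then $\phi$ itself lies in $\mathfrak z$. If $\mathfrak G$ is non-solvable or has zero centre, then $\phi$ and $z$ can be chosen as in (c).*

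**Proof.** We write $\psi_+$ and $\psi_-$ for the parts of a series with nonnegative and negative powers of $\lambda$.

*Locality.* Let $z\in\mathfrak z$. Proposition 3 gives $\nabla_xGz=\nabla_\tau Gz=0$. The first equation says that $Gz=\hat\psi^z$ for a series $\psi^z$ with local coefficients. This series solves (12), and it is a power series when $z\in\mathfrak g$. This proves (a).

For (d), let $\psi$ solve (12), so that $LG^{-1}\hat\psi=0$. The $\mathfrak m$-part of $G^{-1}\hat\psi$ vanishes because $L$ is invertible there. Since $\mathfrak h$ is abelian, the $\mathfrak h$-part is independent of $x$ and $\tau$.

*Symmetries.* Call $\chi\in\mathcal O^m[[\lambda]]$ a *generator* if $P\chi$ is independent of $\lambda$ and $Q\chi$ contains only negative powers. These powers are then among $\lambda^{-k},\dots,\lambda^{-1}$. Set

$$X_\chi u=P\chi,\qquad X_\chi W=Q\chi.\tag{14}$$

Equation (1) and $u_\tau=PW$ give, for every $\chi$,

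$$(P\chi)_\tau=PQ\chi+P'[P\chi]W.\tag{15}$$

Hence (14) solves the linearization of (9).

The second equation of (14) also gives

$$\nabla_{X_\chi,\hat\chi}\,\hat w\equiv0\pmod{\lambda^k}.\tag{16}$$

By (8), this reads $X_\chi\mathbf w=-[C,\mathbf w]$ with $C$ a power series. So $X_\chi$ is tangent to the orbit (10), and it is a local symmetry of $\mathcal E(\phi,k)$.

For the pairs $(X_\chi,\hat\chi)$ and $(D_\tau,\hat W)$, the element $\zeta$ in (7) is the Taylor series of $X_\chi W-Q\chi=0$. Proposition 3 therefore gives

$$X_\chi\psi^z=-\omega(\chi,\psi^z)\qquad(z\in\mathfrak z).\tag{17}$$

We use two families of generators.

- Let $\psi=\lambda^{-n-1}\psi^z$. From $P\psi_+=-P\psi_-$ and $Q\psi_+=-Q\psi_-$, a comparison of powers shows that $\psi_+$ is a generator. It has $P\psi_+=B\psi^z_n$.
- Let $f=\sum_{j\ge0}f_j\lambda^{n-j}$, with $f_j$ as in (2). Then $Pf=0$, and (5) with $\xi=W$ gives $Qf=0$. The same comparison shows that $f_+$ is a generator. It has $P f_+=Af_n$.

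*Commutativity.* For two generators put $\zeta=X_\chi\eta-X_\eta\chi+\omega(\chi,\eta)$. If $\zeta=0$, then $[X_\chi,X_\eta]$ annihilates $u$ by Proposition 1, and it annihilates $w$ by (7) and (16). It is therefore enough to check that $\zeta=0$.

Take two negative flows, with series $\psi$ and $\tilde\psi$. By (17),

$$\zeta=\big(-\omega(\psi_+,\tilde\psi)-\omega(\psi,\tilde\psi_+)+\omega(\psi_+,\tilde\psi_+)\big)_+
=\big(\omega(\psi_-,\tilde\psi_-)-\omega(\psi,\tilde\psi)\big)_+ .$$

Here $\omega(\psi,\tilde\psi)=0$ because $\mathfrak z$ is abelian. The term $\omega(\psi_-,\tilde\psi_-)$ has only negative powers, because $\omega$ has degree at most one in $\lambda$. Thus $\zeta=0$.

For two positive flows the same computation applies. Equation (5) supplies both the analogue of (17) and $\omega(f,\tilde f)=0$.

In the mixed case, take $\chi=f_+$ and $\eta=\psi_+$. Since $X_\eta u=-P\psi_-$, equation (5) gives

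$$X_\eta f_+=\omega(\psi_-,f)_+=\omega(\psi_-,f_+)_+.$$

Together with (17) this yields

$$\zeta=-\omega(f_+,\psi)_++\omega(f_+,\psi_-)_++\omega(f_+,\psi_+)=0.$$

This proves (b).

*Unbounded order.* Suppose that all $\psi_n^z$ lie in $\mathcal O_0^m$. Then (5), applied to $\xi\in\mathcal V$, shows that $Gz$ is central, and hence so is $z$. For noncentral $z$, some $\psi_n^z$ must therefore depend on $q$ or its derivatives.

Define the order of a local function as the largest $j$ for which it depends on $\partial_\tau^jq$, and as $-1$ if there is no such $j$. By (11), $D_x$ does not raise a nonnegative order, while $D_\tau$ raises it by exactly one. The order of $W$ is at most zero. The equation $\psi^z_\tau=-\omega(W,\psi^z)$ therefore shows that the orders of the $\psi_n^z$ have no maximum.

Choose $n$ so that $\psi_n^z$ has order $M\ge0$, larger than the orders of all earlier coefficients. For the $n$th flow, the coefficient of $\lambda^{-1}$ in $X_{\psi_+}W=-Q\psi_-$ is $-D_\tau\psi^z_n$ plus terms of order at most $M$. It has order $M+1$, and $M$ can be taken arbitrarily large. This proves (c).

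*Choice of $\phi$.* Every element of $\mathfrak G$ lies in $\mathfrak g$ after multiplication by a power of $\lambda$. For a regular element $\phi$, the algebra $\mathfrak h$ is a Cartan subalgebra [18, Ch. III]. It is nonzero and nilpotent, so $\mathfrak z\neq0$. If $\mathfrak G$ has zero centre, every nonzero element of $\mathfrak z$ is noncentral in $\mathfrak G$.

If $\operatorname{ad}\phi$ is semisimple, then $\mathfrak h$ is the centralizer of $\phi$, so $\phi\in\mathfrak z$. For non-solvable $\mathfrak G$, any nonzero semisimple element of a Levi subalgebra is of this kind and is noncentral. ∎

**Remark 1.** Suppose that $\mathfrak g/\lambda\mathfrak g=\ker A$ is semisimple and that $\phi$ is regular semisimple modulo $\lambda$. By Whitehead's lemma $\mathfrak g\cong(\ker A)[[\lambda]]$, so the multiplicity of the zero eigenvalue of $\operatorname{ad}\phi$ does not jump at $\lambda=0$. Hence $d=0$ and $\mathfrak h$ is abelian.

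We may then take $k=1$. The first negative flow $u_\tau=Bw$, $Aw=0$, with the orbit of $w$ fixed, is already a duality relation. The number of independent local negative chains equals the rank of $\ker A$, and $\psi_0^\phi=w$.

## IV. The inverse recursion operator in the dual variable

Applying $\Phi^{-1}=BA^{-1}$ normally requires solving a linear differential system of order $N$ in $x$. In the regular case, quadratures in $\tau$ suffice on the duality relation. Below, a symmetry means any solution $\delta$ of the linearization of $\mathcal E(\phi,k)$, and we write $\sigma=\delta u$ and $\rho=\delta W$.

**Proposition 5.** *Let $d=0$, let $\mathfrak h$ be abelian, and let $z_1,\dots,z_r$ be a basis of $\mathfrak h\cap\mathfrak g$ over $\mathbb C[[\lambda]]$. There are linear differential operators $\ell,\gamma_i$ with local coefficients such that, for every symmetry $\delta$,*

$$\Phi^{-1}\sigma=\ell(\delta)+\sum_{i=1}^r(B\psi_0^{z_i})\,\partial_\tau^{-1}\gamma_i(\delta).\tag{18}$$

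*The primitives in (18) are potentials of closed one-forms, and the result is the $u$-component of another symmetry.*

**Proof.** Since $\delta$ is tangent to the orbit, $\delta\mathbf w=[b,\mathbf w]$ for a power series $b$ linear in $\delta q$. By (8), the series $\chi=s\hat\sigma-\Gamma(\delta)-b$ satisfies $P\chi=\hat\sigma$ and $\nabla_{\delta,\chi}\hat w\equiv0\pmod{\lambda^k}$. Therefore

$$\alpha=-(D_x-\partial_y)\chi,\qquad\beta=\hat\rho-Q\chi$$

are power series in $\lambda$. We have $P\alpha=0$ directly, and $P\beta=0$ by (15) and the linearization of (9). Also $\nabla_x\beta=\nabla_\tau\alpha$.

We solve $\nabla_x\vartheta=\alpha$, $\nabla_\tau\vartheta=\beta$ in the frame given by $G$. The $\mathfrak m$-part of the second equation has a unique solution, which is local in $\delta$. It also solves the first equation, because $L$ annihilates the discrepancy. The $\mathfrak h$-part is $\sum\vartheta_iz_i$, where the $\vartheta_i$ are potentials of closed one-forms that are local in $\delta$. No poles arise, since $d=0$.

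Thus $\chi+\vartheta=\hat\Theta$, where $\Theta=\sum_{n\ge0}\Theta_n\lambda^n$ satisfies $P\Theta=\sigma$ and $Q\Theta=\rho$. In particular $A\Theta_0=\sigma$, and $B\Theta_0$ has the form (18).

Finally, $\Theta^*=(\Theta-\Theta_0)/\lambda$ satisfies $P\Theta^*=B\Theta_0$, and $Q\Theta^*=(\rho-Q\Theta_0)/\lambda$ has only negative powers. The argument following (14) shows that $\Theta^*$ defines a symmetry. ∎

Three familiar cases illustrate the construction. Each has $k=1$.

*KdV.* For $A=\partial_x^3+4u\partial_x+2u_x$ and $B=4\partial_x$, we have $\omega=2(\xi_x\eta-\xi\eta_x)$ and $\ker A\cong sl_2$. The duality relation is

$$u_\tau=4w_x,\qquad 2ww_{xx}-w_x^2+4uw^2=-c^2\neq0.$$

Normalize $\psi$ by $2\psi\psi_{xx}-\psi_x^2+4(u-\lambda)\psi^2=-c^2$. The equation $Q\psi=0$ gives $(\psi_1/w)_x=-w_\tau/(2w^2)$, and substitution in the normalization yields

$$\psi_0=w,\qquad\psi_1=\frac{w_xw_\tau-ww_{x\tau}-4w^3}{2c^2}.$$

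Up to normalization, $\psi_1$ is the first higher symmetry found in [5].

*Burgers.* For $A=\partial_x(\partial_x+u)$ and $B=\partial_x$, we have $\omega=\xi_x\eta-\xi\eta_x$. The kernel is the two-dimensional non-abelian Lie algebra. The relation is $u_\tau=w_x$, $w_x+uw=1$. With $u=(\ln\varphi)_x$ and $w=(\ln\varphi)_\tau$, it becomes the Klein–Gordon equation $\varphi_{x\tau}=\varphi$.

*Current algebra.* Let $u$ take values in a semisimple Lie algebra, with $A=\partial_x+\operatorname{ad}u$ and $B=\partial_x$. Then $\omega=[\xi,\eta]$. The relation $u_\tau=w_x=[w,u]$ is the principal chiral model, with $w$ on a fixed regular semisimple orbit.

## V. Duality of the generalized MKdV hierarchies and the affine Toda hierarchies

We turn to the exchange property. Let $\mathfrak a=\bigoplus\mathfrak a_j$ be a semisimple Lie algebra graded by $\mathbb Z/H\mathbb Z$. Put

$$\mathfrak L=\bigoplus_{j\in\mathbb Z}\mathfrak L_j,\qquad\mathfrak L_j=\mathfrak a_{j\bmod H}\,\mu^j,\qquad\lambda=\mu^H.$$

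Let $\theta$ be an involutive automorphism with $\theta\mathfrak L_j=\mathfrak L_{-j}$ and $\theta\lambda=\lambda^{-1}\theta$. The loop realization of every twisted or untwisted affine Kac–Moody algebra, in any of its standard gradations, has this form. One takes for $\theta$ the Chevalley involution and normalizes $\lambda$ suitably [19].

Choose a semisimple $\Lambda\in\mathfrak L_1$, so that $\mathfrak L=\mathfrak k\oplus[\Lambda,\mathfrak L]$ with $\mathfrak k=\ker\operatorname{ad}\Lambda$. Let $\pi$ be the projection onto $\mathfrak k$, and put $\bar\Lambda=\theta\Lambda$. For $g$ in the simply connected group of $\mathfrak L_0$, set

$$p=g^{-1}g_x,\qquad M=g^{-1}\bar\Lambda g,\qquad\mathcal D=\partial_x+\operatorname{ad}p.$$

Note that $\mathcal DM=0$. The affine Toda system is

$$p_\tau=[\Lambda,M],\qquad p\in[\Lambda,\mathfrak L],\qquad g_\tau g^{-1}\in[\bar\Lambda,\mathfrak L].\tag{19}$$

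In the principal gradation the two constraints are empty, and (19) is the abelian affine Toda field. The cases $H=1,2$ contain the homogeneous and symmetric space sG models [20]. Among them is the Pohlmeyer–Lund–Regge–Getmanov model, whose duality was proposed as a problem in [3].

The exchange map is $x\leftrightarrow\tau$, $g\mapsto\tilde g=\theta(g)^{-1}$. In the abelian case $\tilde g=g$. The exchanged quantities are $\tilde p=-\theta(g_\tau g^{-1})$ and $\tilde M=\theta(g\Lambda g^{-1})$. The automorphism $J=\theta\operatorname{Ad}_g$ satisfies

$$J\mathcal DJ^{-1}=\partial_x,\qquad J\partial_\tau J^{-1}=\partial_\tau+\operatorname{ad}\tilde p,\qquad JM=\Lambda,\qquad J\Lambda=\tilde M.\tag{20}$$

So $J$ carries the Lax pair $\mathcal D+\operatorname{ad}\Lambda$, $\partial_\tau+\operatorname{ad}M$ to the exchanged pair. The two constraints are interchanged, and (19) is invariant. A symmetry $\sigma=g^{-1}\delta g$ is mapped to $-J\sigma$.

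Define

$$T=-(1-\partial_x^{-1}\pi\operatorname{ad}p)(\operatorname{ad}\Lambda)^{-1}\mathcal D,\qquad\Phi=\lambda T^H,\tag{21}$$

where $\operatorname{ad}\Lambda$ is inverted on $[\Lambda,\mathfrak L]$. Factorized recursion operators of this kind are known for generalized MKdV equations [21]. Let $\tilde\Phi$ be (21) with $x,p$ replaced by $\tau,\tilde p$. Put $\bar\Phi=J^{-1}\tilde\Phi J$, which is an operator in $\tau$ alone.

**Proposition 6.** *For every symmetry $\sigma$ of (19), the primitives can be chosen so that $\Phi\sigma$ and $\bar\Phi\sigma$ are symmetries and*

$$\bar\Phi\Phi\sigma=\sigma=\Phi\bar\Phi\sigma.$$

**Proof.** Let $\mathcal S_j$ be the space of $\mathfrak L_j$-valued solutions of

$$(\mathcal D\chi)_\tau=[\Lambda,[M,\chi]],\qquad\mathcal D\chi\in[\Lambda,\mathfrak L],\qquad\chi_\tau\in[M,\mathfrak L].\tag{22}$$

For $j=0$ this is the linearization of (19), and $\mathcal S_{j+H}=\lambda\mathcal S_j$. Call $\chi\in\mathcal S_j$ and $\eta\in\mathcal S_{j-1}$ *linked* if

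$$\mathcal D\chi+[\Lambda,\eta]=0,\qquad\eta_\tau+[M,\chi]=0.\tag{23}$$

The constraint on $p$ gives $\pi[p,\mathfrak k]=0$. Hence the first equation of (23), together with $\pi\mathcal D\eta=0$, says exactly that $\eta=T\chi$.

Every $\chi\in\mathcal S_j$ is linked to some $\eta$. To construct it, put $\eta=T\chi$ on one line $\tau=\mathrm{const}$, and extend it by the second equation of (23). The first equation persists, because its $\tau$-derivative vanishes by (22). Furthermore,

$$(\mathcal D\eta)_\tau=[p_\tau,\eta]-[M,\mathcal D\chi]=[[\Lambda,M],\eta]+[M,[\Lambda,\eta]]=[\Lambda,[M,\eta]].$$

Thus $\pi\mathcal D\eta=0$ persists as well, and $\eta\in\mathcal S_{j-1}$.

The first equation of (22) is equivalent to $\mathcal D(\chi_\tau)=[M,[\Lambda,\chi]]$. By (20), $J$ therefore maps $\mathcal S_j$ onto the space $\tilde{\mathcal S}_{-j}$ of the exchanged system. It also interchanges the two equations (23). Hence $(\chi,\eta)$ is linked exactly when $(J\eta,J\chi)$ is linked for the exchanged system.

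It follows that links exist in both directions, and that each link satisfies both $\eta=T\chi$ and $\chi=J^{-1}\tilde TJ\eta$. Composing $H$ links proves the proposition. ∎

The hierarchies are now obtained in the standard way [11]. There is a series $S\in\prod_{j<0}\mathfrak L_j$, local in $p$, such that $e^{-\operatorname{ad}S}$ makes the potentials of both Lax operators $\mathfrak k$-valued. Let $z\in\mathfrak L_n$, $n\ge0$, be central in $\mathfrak k$. Then $e^{\operatorname{ad}S}z$ is annihilated by both Lax operators, so its consecutive homogeneous components are linked.

Its component $K_z$ of degree zero is a symmetry local in $x$. It satisfies $\Phi K_z=K_{\lambda z}$, and $\bar\Phi K_z=0$ when $n<H$. The exchanged symmetries $\bar K_z$ are local in $\tau$. By Proposition 6 they satisfy

$$\Phi\bar K_{\lambda z}=\bar K_z,\qquad\Phi\bar K_z=0\quad(n<H).$$

Thus the exchange maps each of these positive hierarchies to a negative hierarchy.

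**Remark 2.** For $A_1^{(1)}$ and $A_2^{(2)}$, formula (21) gives the operators of [3] up to constant factors.

Consider a two-dimensional $\mathfrak L_j$ lying between one-dimensional levels, on which $\operatorname{ad}p$ has eigenvalues $a,b$ with constant ratio. Let $f$ be the coefficient of $\mathcal D\chi_{j+1}$. In a suitable eigenbasis, the components $\xi,\eta$ of $\chi_j$ obey

$$\xi+\eta=f,\qquad b(\partial_x+a)\xi+a(\partial_x+b)\eta=0.$$

The second equation is $\pi\mathcal D\chi_j=0$, with its coefficients fixed by $\pi[p,\mathfrak k]=0$. Solving gives

$$\chi_{j-1}\propto(\partial_x+a)\partial_x^{-1}(\partial_x+b)f.$$

For the sG equation $a=-b=iv_x$. This gives $\Phi\propto\partial_x^2+v_x\partial_x^{-1}v_x\partial_x$.

For $v_{x\tau}=e^v+e^{-v/2}$, put $\nu=v_x/2$. The eigenvalues on $\mathfrak L_5,\dots,\mathfrak L_1$ are $\{\nu,-2\nu\}$, $-\nu$, $0$, $\nu$, $\{-\nu,2\nu\}$. Hence $\Phi$ is proportional to

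$$(\partial_x-\nu)\partial_x^{-1}(\partial_x+2\nu)(\partial_x+\nu)\partial_x(\partial_x-\nu)(\partial_x-2\nu)\partial_x^{-1}(\partial_x+\nu)\partial_x,$$

which is the operator $\Psi_D$ of [3]. Proposition 6 thus supplies the proof omitted there for Proposition 3.

That statement needs a constant factor. On a constant solution, $\Psi_D=\partial_x^6$, its exchanged form is $\Psi_\Delta=\partial_\tau^6$, and $\sigma_{x\tau}=\frac32e^v\sigma$ with $e^{3v}=1$. The identity is therefore $\Psi_\Delta\Psi_D=(3/2)^6$. A rescaling of $\tau$ removes the factor.

## VI. Summary and discussions

The localization form of the conjecture of [3] holds for every nondegenerate integrable pair. A suitable negative flow, with its adjoint orbit fixed, is a duality relation. The centre of the subalgebra $\mathfrak h$ gives negative hierarchies that are local on this relation and commute with the positive ones. The same construction treats linearizable equations such as the Burgers equation, bi-Hamiltonian systems, and the Krichever–Novikov equation, whose recursion operator is integrable [13].

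The exchange form has been proved for all affine Toda systems (19). We do not claim it for a general pair. The relation $\mathcal E(\phi,k)$ need not treat $x$ and $\tau$ alike, and its dual flows may contain $x$-derivatives of $u$ as well as $\tau$-derivatives of $q$. In the KdV example with $c\ne0$, for instance, the $x$-hierarchy is scalar, while the $\tau$-hierarchy is a two-component system of Kaup–Newell type [5].

It remains open which integrable pairs admit an exchange-invariant duality relation. Lattice equations and equations in more than 1+1 dimensions also lie outside the present proof.
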